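# The McKinsey–Tarski theorem for bi-modal Gödel logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We interpret bi-modal Gödel logic in topological spaces: propositions are arbitrary functions into $[0,1]$, and $\Box$, $\Diamond$ give their lower and upper semicontinuous envelopes. Classically, all metrizable spaces without isolated points have the same modal logic, $S4$. We show that among their Gödel logics there is a least one, which belongs exactly to the non-Baire spaces and is the only finitely axiomatizable one, and a greatest one, which belongs exactly to the hereditarily Baire spaces, such as the real line. We give strongly complete calculi for both, the second in the language with $\Delta$, and prove that both are EXPTIME-complete. For arbitrary connectives on $[0,1]$, the logic is independent of the space if and only if all the connectives are continuous.

&nbsp;

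Caicedo and Rodríguez [6] axiomatized the bi-modal logic of $[0,1]$-valued Kripke models and the Gödel analogues of $T$, $S4$ and $S5$. Rodríguez and Vidal [20] did the same for crisp accessibility relations. The system $S4$, however, has an older standard semantics than the relational one. By the theorem of McKinsey and Tarski [18], as extended by Rasiowa and Sikorski [19], it is the logic of interior and closure in any *crowded* metrizable space, that is, any non-empty one without isolated points. Kremer [17] proved the corresponding strong completeness theorem.

Our aim is to find the Gödel counterpart of these results. For a function $f:X\to[0,1]$, interior and closure become Baire's operators

$$\Box f(x)=\sup_{U\ni x}\ \inf_{y\in U}f(y),\qquad \Diamond f(x)=\inf_{U\ni x}\ \sup_{y\in U}f(y),$$

where $U$ ranges over open sets. Let $\mathrm{Log}(X)$ be the set of formulas valid in $X$ under this interpretation. We prove that for every crowded metrizable $X$,

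$$\mathrm{Log}(\mathbb Q)\subseteq \mathrm{Log}(X)\subseteq \mathrm{Log}(\mathbb R),$$

and moreover:

- $\mathrm{Log}(X)=\mathrm{Log}(\mathbb Q)$ if and only if $X$ is not a Baire space, if and only if $\mathrm{Log}(X)$ is finitely axiomatizable.
- $\mathrm{Log}(X)=\mathrm{Log}(\mathbb R)$ if and only if $X$ is *hereditarily Baire*, that is, all its closed subspaces are Baire. This covers every crowded complete metric space.
- Both logics are EXPTIME-complete.

These statements hold with or without Baaz's projection $\Delta$. The logic of $\mathbb Q$ is axiomatized by changing one axiom of the system $\mathcal GS4_{\Box\Diamond}$ of [6]. The logic of $\mathbb R$ needs two further families of schemes, which express Baire's theorem on points of continuity and the Baire category theorem. We write these with $\Delta$. Thus the $\Delta$-free logic of $\mathbb R$ is obtained as a fragment of our calculus, and we do not give a separate axiomatization for it.

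The envelope interpretation has been used for affine connectives in [13]. Other topological semantics for non-classical modal logics employ several topologies on one set [1] or fuzzy topologies [16]. Baire category enters classical modal logic in [5] through a different closure operator. We know of no earlier completeness theorem for $[0,1]$-valued Gödel modal logic over a given metric space.

We borrow the canonical valuations of [6], the prime filter argument of positive modal logic [8], and Tarski's dissection lemma. Trees with limit points occur in [17], and our passage from weak to strong completeness follows an idea of Goldblatt and Hodkinson [10]. The main new step is a game that describes which strict inequalities between truth values survive at a limit point.

## 1. Gödel topological models

Formulas are built from a countable set $Var$ with $\wedge,\vee,\to,\bot,\Box,\Diamond$ and, optionally, $\Delta$. Statements apply to both languages unless we say otherwise. We put $\neg\varphi:=\varphi\to\bot$ and $\top:=\neg\bot$. A *modal formula* is one that begins with $\Box$ or $\Diamond$. If $\mu$ is $\Box\varphi$ or $\Diamond\varphi$, we write $\mu^\circ$ for $\varphi$.

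In $[0,1]$, the connectives $\wedge$ and $\vee$ are minimum and maximum, $a\to b$ is $1$ if $a\le b$ and $b$ otherwise, and $\Delta a$ is $1$ if $a=1$ and $0$ otherwise.

**Definition 1.1.** A *model* on a space $X$ is a function $e:X\times Var\to[0,1]$. It is extended to all formulas pointwise for the connectives, and by Baire's operators for $\Box$ and $\Diamond$. We write $T\models_X\varphi$ if $e(x,\varphi)=1$ for all $e,x$ such that $e(x,\theta)=1$ for every $\theta\in T$. Then $\mathrm{Log}(X)=\{\varphi:\ \models_X\varphi\}$.

A formula taking only the values $0,1$ is *crisp*, and is identified with a set. On crisp formulas, $\Box$ and $\Diamond$ are interior and closure. The next lemma is immediate from the definition.

**Lemma 1.1.** *A function $h$ equals $e(-,\Box\varphi)$ if and only if it is lower semicontinuous, lies below $e(-,\varphi)$, and is* witnessed *at each $x$: for every $\delta>0$, every neighbourhood of $x$ contains a point $y$ with $|e(y,\varphi)-h(x)|<\delta$. The same holds for $\Diamond\varphi$, with "upper" and "above".*

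**Proposition 1.1.** *The following schemes are valid in every space.*

$$\begin{array}{llll}
\mathrm K_\Box&\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)&\quad\mathrm K_\Diamond&\Diamond(\varphi\vee\psi)\to(\Diamond\varphi\vee\Diamond\psi)\\
\mathrm{FS1}&\Diamond(\varphi\to\psi)\to(\Box\varphi\to\Diamond\psi)&\quad\mathrm{Cr}&\Box(\varphi\vee\psi)\to(\Box\varphi\vee\Diamond\psi)\\
\mathrm T_\Box&\Box\varphi\to\varphi&\quad\mathrm T_\Diamond&\varphi\to\Diamond\varphi\\
4_\Box&\Box\varphi\to\Box\Box\varphi&\quad4_\Diamond&\Diamond\Diamond\varphi\to\Diamond\varphi\\
&&\quad\mathrm F_\Diamond&\neg\Diamond\bot
\end{array}$$

*Proof.* The envelopes are idempotent, $\Box f\le f\le\Diamond f$, $\Box$ preserves finite meets, and $\Diamond$ preserves finite joins. If $f>t$ near $x$ and $g>t$ at points arbitrarily near $x$, then $f\wedge g>t$ at points arbitrarily near $x$. Hence $\Box f\wedge\Diamond g\le\Diamond(f\wedge g)$, and dually $\Box(f\vee g)\le\Box f\vee\Diamond g$. The schemes follow by residuation. ∎

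**Remark.** On the Alexandroff space of a preorder we recover the crisp Kripke semantics. In general the second Fischer Servi axiom, $(\Diamond p\to\Box q)\to\Box(p\to q)$, is lost. It fails at a non-isolated point $x$ of a metric space when $p=\min(1,d(x,-))$ and $q=0$.

## 2. Two deductive calculi

**Definition 2.1.** $\mathcal G\mathit{Top}$ consists of Gödel–Dummett logic, the schemes of Proposition 1.1, and the rules *from $\varphi$ infer $\Box\varphi$* and *from $\varphi\to\psi$ infer $\Diamond\varphi\to\Diamond\psi$*. When $\Delta$ is present, its usual axioms and rule [3, 14] are included.

Without $\Delta$, this is $\mathcal GS4_{\Box\Diamond}$ with the second Fischer Servi axiom replaced by Cr. It is also the logic $\mathsf{S4I}$ of [4] plus prelinearity.

In the language with $\Delta$ we use the abbreviations

$$[\varphi\le\psi]:=\Delta(\varphi\to\psi),\qquad[\varphi<\psi]:=\neg[\psi\le\varphi],$$
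$$\Diamond_E\varphi:=\Diamond(E\wedge\varphi),\qquad\Box_E\varphi:=\Box(E\to\varphi).$$

For a modal formula $u$ we put

$$\mathrm{cl}_uE:=\begin{cases}\Diamond E\wedge[u\le\Diamond_Eu]&\text{if $u$ begins with }\Diamond,\\ \Diamond E\wedge[\Box_Eu\le u]&\text{if $u$ begins with }\Box.\end{cases}$$

Given a model on $X$, let $X_u$ be the set $X$ with the topology of the graph of $u$ in $X\times[0,1]$. Since $u$ is semicontinuous, $\mathrm{cl}_uE$ is the closure in $X_u$ of a crisp $E$.

**Definition 2.2.** $\mathcal G\mathit{Baire}$ is $\mathcal G\mathit{Top}$ with $\Delta$, together with the following schemes for all $n\ge1$:

$$\begin{array}{ll}
\mathrm{Cont}& F\to\Diamond\big(F\wedge\bigwedge_{i\le n}[\Diamond_Fa_i\le\Box_Fa_i]\big),\\[4pt]
\mathrm{Cat}& \Box\bigwedge_{i\le n}\big(P\to\mathrm{cl}_u(P\wedge[a_i\le b_i])\big)\to\big(P\to\mathrm{cl}_u(P\wedge\bigwedge_{i\le n}[a_i\le b_i])\big).
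\end{array}$$

Here $a_i,b_i,u$ are modal formulas, $F$ has the form $\Diamond\Delta\theta$, and $P$ has the form $\mathrm{cl}_u\Delta\theta\wedge\neg\mathrm{cl}_u\Delta\theta'$.

In either calculus, $T\vdash\varphi$ means that $(\theta_1\wedge\dots\wedge\theta_k)\to\varphi$ is a theorem for some $\theta_i\in T$, with $\Delta\theta_i$ in place of $\theta_i$ when $\Delta$ is present.

We use two classical facts. First, a semicontinuous function is continuous outside a meager set. Second, a metrizable space is hereditarily Baire if and only if it has no closed countable crowded subset (Hurewicz [15]; see [9] for non-separable spaces).

**Lemma 2.1.** *If $X$ is metrizable and hereditarily Baire, then so is $X_u$.*

*Proof.* Suppose $Q\subseteq X\times[0,1]$ is closed, countable and crowded. Its projection to $X$ is closed and countable, so it has an isolated point. The fibre of $Q$ over that point is compact and countable. It is also open in $Q$, hence crowded, which is impossible. Thus $X\times[0,1]$ is hereditarily Baire.

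The graph of $u$ is a $G_\delta$ in this product. For upper semicontinuous $u$, say, it is the intersection of the closed set $\{t\le u(x)\}$ with the open sets $\{u(x)<t+1/n\}$. A closed countable crowded subset of the graph would therefore be a dense meager $G_\delta$ in its closure in the product. That closure is a Baire space, so there is no such subset. ∎

**Theorem 2.1 (Soundness).** *$\mathcal G\mathit{Top}$ is sound for every space. $\mathcal G\mathit{Baire}$ is sound for every hereditarily Baire metrizable space.*

*Proof.* The rules preserve validity, so only Cont and Cat need attention.

The closed set $F$ is Baire. Hence the common points of continuity of the restrictions of the $a_i$ to $F$ are dense in $F$. At these points $\Diamond_Fa_i=\Box_Fa_i$, which gives Cont.

Suppose the boxed conjunction in Cat holds on an open set $O$. Then $P\cap O$ is locally closed in $X_u$, so it is Baire by Lemma 2.1, and each $[a_i\le b_i]$ is dense in it. The complement of $[a_i\le b_i]$ is $\bigcup_{r\in\mathbb Q}\{b_i<r\}\cap\{r<a_i\}$. By semicontinuity this is an $F_\sigma$ in $X$, hence in $X_u$. So the intersection of the sets $[a_i\le b_i]$ is dense in $P\cap O$. ∎

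## 3. Order types and their realization

A *fragment* is a finite set $\Sigma$ of formulas that is closed under subformulas and contains $\Box\bot$ and $\Diamond\top$. Fix one, and let $M$ be its set of modal formulas.

A *state* is a map $s:\Sigma\to[0,1]$ that respects the propositional connectives and satisfies $s(\Box\varphi)\le s(\varphi)$ and $s(\varphi)\le s(\Diamond\varphi)$ whenever these formulas are in $\Sigma$. Its *type* $\sigma$ is the total preorder $\le_\sigma$ that it induces on $\Sigma$. (Order types are a usual tool for Gödel logics; see [2].)

The *cuts* of $\sigma$ are the sets $\{\psi:s(\psi)\ge t\}$ with $0<t\le1$. The *gaps* of $\sigma$ are the traces $c\cap M$ of its cuts. They form a chain $G(\sigma)$ under inclusion. We use two simple observations.

- The states of type $\sigma$ correspond to the probability distributions that give positive mass to every cut of $\sigma$. The value of $\psi$ is the total mass of the cuts containing $\psi$.
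- If $a<_\rho b$ implies $a<_\sigma b$ for all $a,b\in M$, then $G(\rho)\subseteq G(\sigma)$. This uses that $\Box\bot,\Diamond\top\in M$ always have values $0,1$.

For $g,h\subseteq\Sigma$, write $g\sqsubseteq h$ if every $\Box$-formula of $g$ is in $h$ and every $\Diamond$-formula of $h$ is in $g$. This relation is transitive, and it is a partial order on subsets of $M$.

**Definition 3.1.** In a round of the *game*, played at a type $\sigma$, Challenger picks $\mu\in M$. Builder must give an *answer* $(\tau,f)$, where $\tau$ is a type and $f$ maps the gaps of $\sigma$ to cuts of $\tau$ so that

$$g\sqsubseteq f(g)\qquad\text{and}\qquad \mu\in g\iff\mu^\circ\in f(g).$$

The next round is played at $\tau$. The answer *fixes* $g$ if $f(g)\cap M=g$. A gap is *persistent* in an infinite play if it is fixed in all but finitely many rounds. Builder wins a play if it is infinite and its set of persistent gaps equals $G(\rho)$ for some type $\rho$.

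A type is *live* if Builder has a strategy to answer forever from it, and *winning* if he has a winning strategy from it.

We realize strategies by means of Tarski's dissection lemma, in the following form ([19, III.7.1]; see also [10, §7]).

> *A non-empty open set $D$ in a crowded metric space can be partitioned, for any $r\ge1$, into non-empty open sets $D_1,\dots,D_r$ and a non-empty set $B$ such that $\overline D\setminus D\subseteq\overline B\subseteq\overline{D_i}$ for all $i$.*

**Lemma 3.1.** *Let $U$ be a non-empty open subset of a crowded metric space. There are non-empty sets $U_\nu,K_\nu$, for $\nu\in M^{<\omega}$, with $U_\nu$ open and $U_\emptyset=U$, such that:*

*(a) $U_\nu$ is the disjoint union of $K_\nu$ and the sets $U_{\nu\mu}$, $\mu\in M$;*

*(b) $\overline{U_\nu}\setminus U_\nu\subseteq\overline{K_\nu}$, and $K_\nu\subseteq\overline{K_{\nu\mu}}$ for all $\mu$;*

*(c) every point of $U_\nu$ is within $2^{-|\nu|}$ of a point of $K_\nu$.*

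*If $U$ is meager, we may also require that the $K_\nu$ cover $U$.*

*Proof.* Given $U_\nu$, let $N$ be a maximal $2^{-|\nu|}$-separated subset of it. If $U=\bigcup_nZ_n$, with each $Z_n$ closed and nowhere dense in $U$, add $Z_{|\nu|}\cap U_\nu$ to $N$. Then $N$ is closed and nowhere dense in $U_\nu$.

Dissect $D=U_\nu\setminus N$ into $B$ and open sets $U_{\nu\mu}$, and put $K_\nu=N\cup B$. Since $\overline D=\overline{U_\nu}$, the set $\overline B$ contains both $N$ and the boundary of $U_\nu$. This gives the first half of (b), and shows that $K_\nu$ lies in the boundary of $U_{\nu\mu}$. The second half of (b) follows from the first half applied to $\nu\mu$. The rest is clear. ∎

The *address* of $x\in U$ is $\nu$ if $x\in K_\nu$. If there is no such $\nu$, it is the infinite sequence whose initial segments $\nu$ all satisfy $x\in U_\nu$.

**Lemma 3.2.** *Let $X$ be a crowded metric space with $d\le1$, let $U\subseteq X$ be open and non-empty, and let $s$ be a state. Suppose that the type of $s$ is winning, or that it is live and $U$ is meager. Then there is a model $e$ on $U$ whose states $s_x=e(x,-){\restriction}\Sigma$ satisfy:*

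*(i) the set $\{x\in U:s_x=s\}$ is non-empty, and its closure contains $\overline U\setminus U$;*

*(ii) $s_x(\Box\psi)\ge s(\Box\psi)-d(x,z)$ and $s_x(\Diamond\psi)\le s(\Diamond\psi)+d(x,z)$ for all modal formulas of $\Sigma$, all $x\in U$ and all $z\in X\setminus U$.*

*Proof.* Take the sets of Lemma 3.1, with no infinite addresses in the meager case. Builder's strategy assigns a type $\sigma_\nu$ to each $\nu$, and an answer $(\sigma_{\nu\mu},f_{\nu\mu})$ to each challenge. Choose a state of each type $\sigma_\nu$, taking $s$ at the root, and regard it as a distribution on cuts.

Put $V_k=\bigcup_{|\nu|=k}U_\nu$ and

$$w_0=1,\qquad w_k(x)=2^{-k}d(x,X\setminus V_k)\quad(k\ge1),\qquad w=\sum_kw_k.$$

These functions are continuous on $U$, and $w_k$ is positive exactly on $V_k$.

Let $x\in U_\nu$ with $|\nu|=k$. Each cut $c$ of $\sigma_\nu$ generates a *thread* along the address of $x$, by repeated application of $c\mapsto f(c\cap M)$. The traces on $M$ of a thread increase for $\sqsubseteq$, so they are eventually constant.

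For $a\in M$, let $p_k(x,a)$ be the mass of those cuts of $\sigma_\nu$ whose thread ultimately contains $a$. If the address is finite, define $p_k(x,\psi)$ for all $\psi\in\Sigma$ in the same way, using the last cut of each thread. Put $p_k=0$ outside $V_k$, and set

$$s_x(\psi)=\frac1{w(x)}\sum_kw_k(x)\,p_k(x,\psi).\tag{1}$$

If $x\in K_\nu$, then (1) comes from a distribution on the cuts of $\sigma_\nu$. The term $k=|\nu|$ gives every cut positive mass, so $s_x$ is a state. For $x\in K_\emptyset$ it is $s$.

If the address is infinite, then (1) defines $s_x$ on $M$, and comes from a distribution on the persistent gaps. Every persistent gap has positive mass, because it is the final trace of a thread starting at a sufficiently late level. By the winning condition these gaps form $G(\rho)$ for a type $\rho$. Dividing the mass of each gap equally among the cuts of $\rho$ with that trace, we extend $s_x$ to a state of type $\rho$.

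**Claim 1.** *The map $x\mapsto s_x(a)$ is lower semicontinuous for $\Box$-formulas $a\in M$, and upper semicontinuous for $\Diamond$-formulas.*

Let $a$ be a $\Box$-formula and $x\in V_k$. Let $\nu$ be the address of $x$ if it is finite. Otherwise let $\nu$ be an initial segment so long that all threads from level $k$ have reached their final traces. Then $p_k(y,a)\ge p_k(x,a)$ for all $y\in U_\nu$. So $w_kp_k(-,a)$ is lower semicontinuous on $V_k$. At the other points it is continuous, being squeezed between $0$ and $w_k$. The series in (1) converges uniformly, and the claim follows. For $\Diamond$-formulas the inequality is reversed.

**Claim 2.** *For each $x\in U$ and $\mu\in M$ there are $y_n\to x$ with $s_{y_n}(\mu^\circ)\to s_x(\mu)$.*

If $x\in K_\nu$, use (b) to choose $y_n\in K_{\nu\mu}$ converging to $x$. By the definition of an answer, $p_k(y_n,\mu^\circ)=p_k(x,\mu)$ for $k\le|\nu|$. The one remaining weight, $w_{|\nu|+1}(y_n)$, tends to $0$. This proves the claim for finite addresses.

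If the address is infinite, use (c) to choose $x_n\to x$ such that the address of $x_n$ is its initial segment of length $n$. For each $k$, eventually $p_k(x_n,\mu)=p_k(x,\mu)$. Hence $s_{x_n}(\mu)\to s_x(\mu)$, and we apply the finite case to the $x_n$.

Now put $e(x,p)=s_x(p)$ for $p\in\Sigma$, and $0$ for the other variables. By the claims, Lemma 1.1 and induction, $e(x,\psi)=s_x(\psi)$ for all $\psi\in\Sigma$. Condition (i) follows from (b). Condition (ii) follows from (1), because $p_0(x,\Box\psi)\ge s(\Box\psi)$, $p_0(x,\Diamond\psi)\le s(\Diamond\psi)$, and $w(x)-1\le d(x,z)$. ∎

## 4. Completeness

For either calculus, let $W$ be the set of maps from formulas to $[0,1]$ that respect the propositional connectives and give value $1$ to all theorems. Gödel logic, with or without $\Delta$, is complete for chains [14], and countable chains embed in $[0,1]$. Hence

$$T\vdash\varphi\iff\text{every }v\in W\text{ with }v(T)\subseteq\{1\}\text{ has }v(\varphi)=1.\tag{2}$$

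We identify formulas, up to provable equivalence, with the functions they define on $W$. In the resulting algebra, $\Box$ and $\Diamond$ are idempotent and preserve finite meets and finite joins respectively. Moreover,

$$\Box\varphi\le\varphi\le\Diamond\varphi,\qquad\Box\varphi\wedge\Diamond\psi\le\Diamond(\varphi\wedge\psi),\qquad\Box(\varphi\vee\psi)\le\Box\varphi\vee\Diamond\psi.\tag{3}$$

The middle law follows from FS1, since $\psi\le\varphi\to(\varphi\wedge\psi)$. The *type of* $v\in W$ is the type of $v{\restriction}\Sigma$.

**Lemma 4.1.** *For $\mathcal G\mathit{Top}$, the type of every $v\in W$ is live.*

*Proof.* It suffices to answer each challenge $\mu$ with the type of some member of $W$.

For prime lattice filters $x,y$, write $xRy$ if $\Box\psi\in x\Rightarrow\psi\in y\Rightarrow\Diamond\psi\in x$ for all $\psi$. Let $\Phi$ be a filter with $\Diamond\Phi\subseteq x$. By (3), the filter generated by $\Phi\cup\{\psi:\Box\psi\in x\}$ misses the ideal $\{\psi:\Diamond\psi\notin x\}$. So $xRy$ for some $y\supseteq\Phi$. Dually, if $I$ is an ideal and $\Box I$ misses $x$, then $xRy$ for some $y$ disjoint from $I$.

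Let $g_1\supset\dots\supset g_m$ be the gaps of the type of $v$, and put $x_i=\{\psi:v(\psi)\ge\min v(g_i)\}$. Any $y_j$ with $x_jRy_j$ extends to a chain $y_1\supseteq\dots\supseteq y_m$ with $x_iRy_i$. Indeed, we obtain $y_{i-1}$ by taking $\Phi=y_i$, and $y_{i+1}$ by taking for $I$ the complement of $y_i$.

If $\mu=\Diamond\varphi$, start at the last $j$ with $\mu\in g_j$ and choose $y_j\ni\varphi$. If $\mu=\Box\varphi$, start at the first $j$ with $\mu\notin g_j$ and choose $y_j\not\ni\varphi$. If there is no such $j$, start with $y_1=x_1$. In all cases $\mu\in g_i\iff\varphi\in y_i$. The axioms $4_\Box$ and $4_\Diamond$ give $g_i\sqsubseteq y_i\cap\Sigma$.

The quotient by $y_m$, or by $\{\psi:\Delta\psi\in y_m\}$ when $\Delta$ is present, is a countable chain. Embedding it in $[0,1]$ gives a member of $W$ whose type has every $y_i\cap\Sigma$ as a cut. ∎

We turn to $\mathcal G\mathit{Baire}$. The crisp formulas form a field of subsets of $W$. It contains the set $\chi_\tau$ of valuations of type $\tau$, for each $\tau$. We say that $\tau$ *occurs* in $E$ if $E\cap\chi_\tau\ne\emptyset$. We need five observations.

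**#1.** For crisp $E$, the laws (3) show that $\Diamond E$ and $\Box\neg E$ are complementary. So $\Diamond$ is a Kuratowski closure operator on this field, and we may speak of its open and closed sets.

The sets $[\Diamond\varphi<\Box\psi]$ are open. Indeed, if $E=[\Box\psi\le\Diamond\varphi]$, then $\Diamond E\wedge\Box\psi\le\Diamond(E\wedge\Box\psi)\le\Diamond\varphi$, so $\Diamond E\subseteq E$.

**#2.** Each $\mathrm{cl}_u$ is also a Kuratowski closure operator. Suppose $u$ begins with $\Diamond$; the other case is dual. Clearly $\mathrm{cl}_u\emptyset=\emptyset$ and $E\subseteq\mathrm{cl}_uE$. Additivity follows from $\Diamond_{E\cup E'}u=\Diamond_Eu\vee\Diamond_{E'}u$ and $\Diamond_Eu\le\Diamond E$, treating separately the points where $u=0$. Idempotence follows from $\mathrm{cl}_uE\wedge u\le\Diamond_Eu$. Since $\mathrm{cl}_uE\subseteq\Diamond E$, open sets are $\mathrm{cl}_u$-open.

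**#3.** Let $\mathrm{cl}$ be one of these operators, let $N\ne\emptyset$, and let $O_0\supseteq N$ be $\mathrm{cl}$-open. Among the $\mathrm{cl}$-open sets $O\subseteq O_0$ that meet $\mathrm{cl}\,N$, choose one for which the fewest types occur in $P=O\cap\mathrm{cl}\,N$. We call $P$ a *uniform portion* of $\mathrm{cl}\,N$.

It meets $N$, and its non-empty relatively open subsets are again uniform portions. Every type $\tau$ occurring in $P$ is dense in it, that is, $P\subseteq\mathrm{cl}(P\cap\chi_\tau)$. Otherwise we could remove this closure from $O$ and lose the type $\tau$.

**#4.** Let $v$ have type $\sigma$, and let $E\subseteq\chi_\tau$ be crisp with $v\in\Diamond E$. The function $\lambda_E(\psi)=v(\Diamond_E\psi)$ is monotone for $\le_\tau$, and sends $\bot,\top$ to $0,1$. By (3), $\lambda_E(\Box\psi)\ge v(\Box\psi)$ and $\lambda_E(\Diamond\psi)\le v(\Diamond\psi)$. Hence, for $g\in G(\sigma)$, the set

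$$f_E(g)=\{\psi\in\Sigma:\lambda_E(\psi)\ge\min v(g)\}$$

is a cut of $\tau$, and $g\sqsubseteq f_E(g)$. If in addition $\lambda_E(\varphi)=v(\Diamond\varphi)$, then $(\tau,f_E)$ is an answer to the challenge $\Diamond\varphi$.

**#5.** Given $v$ and $\varphi$, every finite crisp partition of $W$ has a member $E$ with $v\in\Diamond E$ and $v(\Diamond_E\varphi)=v(\Diamond\varphi)$. Indeed, $\Diamond\varphi$ is the join of the formulas $\Diamond_E\varphi\le\Diamond E$, and the sets $\Diamond E$ cover $W$.

Observations #4 and #5 have duals for challenges $\Box\varphi$. One reverses the order of values, interchanges $\Box$ with $\Diamond$ and $\Box_E$ with $\Diamond_E$, and replaces cuts and gaps by their complements. This preserves (3), the relation $\sqsubseteq$, and the notion of an answer. The next proof is invariant under this duality, so we describe the answers only for $\mu=\Diamond\varphi$.

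**Lemma 4.2.** *For $\mathcal G\mathit{Baire}$, the type of every $v\in W$ is winning.*

*Proof.* Suppose that the set $N$ of valuations of non-winning type is not empty. Let $F=\Diamond N$, and let $P=O\cap F$ be a uniform portion of $F$.

By Cont, $P$ contains a valuation at which $\Diamond_Fa=a=\Box_Fa$ for all $a\in M$. Let $\rho$ be its type, and put $L=G(\rho)$. By #1 we may shrink $O$ around this valuation so that, throughout $P$,

$$a\le\Diamond_Fa<\Box_Fb\le b\qquad\text{for all }a,b\in M\text{ with }a<_\rho b.\tag{4}$$

Let $\mathcal C$ be the set of types occurring in $P$. We will show that they are all winning. This is a contradiction, since $P$ meets $N$.

Let $\sigma\in\mathcal C$. By (4), $L\subseteq G(\sigma)$. Since $\rho$ is dense in $P$, we may apply #4 to $P\cap\chi_\rho$. It shows that every $g\in G(\sigma)$ has a *target*, meaning some $l\in L$ with $g\sqsubseteq l$. Targets of $g$ are comparable with $g$ under inclusion.

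Call $g$ *$\Diamond$-critical* if it has no target $l\supseteq g$, and *$\Box$-critical* if it has no target $l\subseteq g$. No gap is both, and no member of $L$ is either.

A round at $\sigma$ with challenge $\mu=\Diamond\varphi$ is *critical, with gap $g$*, if $g$ is the least gap of $\sigma$ containing $\mu$ and $g$ is $\Diamond$-critical. For $\mu=\Box\varphi$ the dual condition is that the greatest gap omitting $\mu$ is $\Box$-critical.

**Claim 1.** *Let $h\in G(\sigma)$. Either $h$ has a target $l$ with $\mu\in h\iff\mu\in l$, or the round is critical with gap $g$, and $\mu\in h\sqsubseteq g$.*

Let $l$ be a target of $h$. If $\mu\notin h$, then $\mu\notin l$. So suppose $\mu\in h\setminus l$, and let $g$ be the least gap containing $\mu$. Then $l\subset g\subseteq h$. Since $h\setminus l$ consists of $\Diamond$-formulas, $h\sqsubseteq g$. If $g$ has a target including $g$, that is a target of $h$ containing $\mu$. Otherwise the round is critical. This proves the claim.

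*The standard answer.* Builder picks $v\in P$ of type $\sigma$; the choice in critical rounds is specified later. He applies #5 to the partition of $W$ generated by $O$, $F$ and the sets $\chi_\tau$, and obtains $E\subseteq\chi_\tau$. Since $v\in O\cap\Diamond E$, we have $\emptyset\ne E\subseteq O$.

If $E$ misses $F$, then $\tau$ is winning. Builder answers $(\tau,f_E)$ and follows a winning strategy from then on. He wins, since persistence depends only on the tail of a play.

Otherwise $E=P\cap\chi_\tau$ and $\tau\in\mathcal C$. For $h\in G(\tau)$, let $\hat h$ be the largest cut of $\tau$ with trace $h$:

$$\hat h=\{\psi:a<_\tau\psi\text{ for all }a\in M\setminus h\}.$$

If $\varphi\in\hat h$, then $\mu\in h$, because $\varphi\le_\tau\mu$. For $h\in L$ the converse holds too. Indeed, if $\mu\in h$ and $a\in M\setminus h$, then (4) gives

$$\lambda_E(a)\le v(\Diamond_Fa)<v(\mu)=\lambda_E(\varphi),$$

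so $a<_\tau\varphi$.

Builder sends each $h\in L$ to $\hat h$. He sends any other gap $h$ to $\hat l$ if the first alternative of Claim 1 holds, and to $f_E(g)$ otherwise. This is an answer.

Say that $g$ *sticks* if the round is critical with gap $g$ and $f_E(g)\cap M=g$. A critical gap $g$ of the round falls under the second alternative, since a target containing $\mu$ would include $g$. By antisymmetry of $\sqsubseteq$, the standard answer therefore fixes exactly $L\cup\{g\}$ if $g$ sticks, and exactly $L$ if no gap sticks.

When $g$ sticks, Builder is also free to fix any further gaps $h\in G(\sigma)\cap G(\tau)$, by sending them to $\hat h$. For if $\mu\in h$, then $h\supseteq g$, and so $\varphi\in f_E(g)\subseteq\hat h$.

It remains to deal with a gap that sticks forever. This is where Cat is used.

**Claim 2.** *For each critical gap $g$ there are a rank function $r_g:\mathcal C\to\mathbb N$ and types $\rho_j$, one for each rank $j$, such that $L\subseteq G(\rho_j)\subseteq G(\sigma)$ whenever $r_g(\sigma)=j$. Moreover, in a critical round at $\sigma$ with gap $g$, Builder can choose $v$ so that, if $g$ sticks, then $r_g(\tau)\le r_g(\sigma)$ and $g\in G(\rho_{r_g(\sigma)})$.*

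Let $g$ be $\Diamond$-critical, and let $u$ be the conjunction of the $\Diamond$-formulas in $g$. Since $u=\Diamond u$, we may regard $u$ as a modal formula.

We define sets $P_1,P_2,\dots$ as follows. Let $N_j$ consist of the members of $P$ whose type occurs in none of $P_1,\dots,P_{j-1}$. If $N_j\ne\emptyset$, let $P_j=O_j\cap\mathrm{cl}_uN_j$ be a uniform portion for $\mathrm{cl}_u$, with $O_j\subseteq O$. Then $P_j\subseteq P$ and $P_j$ meets $N_j$, so the process ends. Let $r_g(\sigma)$ be the least $j$ such that $\sigma$ occurs in $P_j$.

Consider all pairs $a,b\in M$ such that $a\le_\tau b$ for some $\tau$ occurring in $P_j$. For each of them, $[a\le b]$ is $\mathrm{cl}_u$-dense in $P_j$. By (2), necessitation and Cat, some type $\rho_j$ occurring in $P_j$ satisfies all these inequalities at once. So every strict inequality of $\rho_j$ on $M$ holds throughout $P_j$. Since $\rho_j\in\mathcal C$, the first assertion follows.

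In a critical round with gap $g$, let $j=r_g(\sigma)$, and let Builder choose $v\in P_j$ of type $\sigma$. Note that $v(u)=v(\mu)=\min v(g)$.

Suppose $g$ sticks. On $E$, the formula $u$ coincides with one of its conjuncts $a$, and $a\in g\subseteq f_E(g)$. Hence $v(\Diamond_Eu)=\lambda_E(a)\ge v(u)$. Thus $v\in\mathrm{cl}_uE$, and so $O_j$ meets $E$. If $r_g(\tau)\ge j$, then $E\subseteq N_j$, so $\tau$ occurs in $P_j$. Therefore $r_g(\tau)\le j$.

Finally, let $E'=P_j\cap\chi_{\rho_j}$. By density $v\in\mathrm{cl}_uE'$. By #4, $h=f_{E'}(g)\cap M$ is a gap of $\rho_j$ with $g\sqsubseteq h$. It contains every $\Diamond$-formula $a\in g$, because $\lambda_{E'}(a)\ge v(\Diamond_{E'}u)\ge v(u)$. So $g\subseteq h$, and $h\setminus g$ consists of $\Box$-formulas. If $h\ne g$, a target of $h$ would be a target of $g$ containing a formula outside $g$. It would then include $g$, contrary to criticality. Hence $g=h\in G(\rho_j)$, and the claim is proved.

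*The strategy.* Builder gives the standard answer, choosing $v$ as in Claim 2, with one modification. If $g$ sticks in both the present and the preceding round, and $r_g(\tau)=r_g(\sigma)=j$, he fixes all of $G(\rho_j)$. By Claim 2 this is allowed, and the fixed gaps are then exactly those of $\rho_j$.

Consider a play that stays in $\mathcal C$. Suppose one gap $g$ sticks in all sufficiently late rounds. Then the rank $r_g$ stabilizes at some $j$, and the set of persistent gaps is $G(\rho_j)$.

Suppose there is no such gap, and let $h\notin L$. There are infinitely many rounds in which $h$ does not stick. Also, every run of consecutive rounds in which the same gap sticks is finite. So there are arbitrarily late rounds in which either no gap sticks, or a run begins for a gap other than $h$. The answer in such a round is the standard one, and does not fix $h$. Hence the set of persistent gaps is $L=G(\rho)$.

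Builder wins in both cases. ∎

**Theorem 4.1 (Strong completeness).** *Let $X$ be crowded and metrizable, and let $T$ be any theory.*

*i) If $X$ is not Baire, then $T\models_X\varphi$ if and only if $T\vdash_{\mathcal G\mathit{Top}}\varphi$.*

*ii) $T\models_X\varphi$ implies $T\vdash_{\mathcal G\mathit{Baire}}\varphi$. The converse holds if $X$ is hereditarily Baire.*

*Proof.* By Theorem 2.1 and (2), it suffices to find, for each $v\in W$, a model on $X$ and a point $x_0$ with $e(x_0,-)=v$.

Take a metric bounded by $1$. Choose open balls $B_n$ around a point $x_0$, with radii tending to $0$ and $\overline{B_{n+1}}\subsetneq B_n$. In case (i), choose $B_0$ meager. Put $U_n=B_n\setminus\overline{B_{n+1}}$.

Let $\Sigma_0\subseteq\Sigma_1\subseteq\cdots$ be fragments exhausting the language. By Lemma 4.1 or 4.2, we can apply Lemma 3.2 to $U_n$ and $v{\restriction}\Sigma_n$. This defines $e$ on $\bigcup_nU_n$. At all other points put $e(x,p)=v(p)$.

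Fix $n$. Label each point of $U_m$, for $m\ge n$, with its state restricted to $\Sigma_n$. Label the remaining points $z$ of $B_n$ with $v{\restriction}\Sigma_n$. We check the conditions of Lemma 1.1 at such a point $z$.

Semicontinuity follows from Lemma 3.2(ii). Next, $z$ is either $x_0$ or a boundary point of some $U_m$ with $m>n$. By Lemma 3.2(i), it is a limit of points of $\bigcup_{m\ge n}U_m$ that carry the same label as $z$. The modal values are witnessed at those points, hence also at $z$.

By induction on formulas, $e$ agrees with the labels on $B_n\times\Sigma_n$. As $n$ was arbitrary, $e(x_0,-)=v$. ∎

In particular, $\mathcal G\mathit{Top}$ is the logic of the class of all topological spaces.

## 5. Gödel logics of metric spaces

The two Baire properties can be detected without $\Delta$. Write $\alpha$ for the crisp formula $\neg\neg\Diamond p$, and put

$$\beta_n:=\Diamond\bigwedge_{i=1}^n(\Diamond p_i\to\Box\Diamond p_i),$$
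$$\eta:=\big(\alpha\wedge\Box(\Diamond\alpha\to\alpha)\big)\to\Diamond\big(\alpha\wedge\neg\neg\Box(\alpha\to\Diamond p)\big).$$

**Proposition 5.1.** *i) Every $\beta_n$ is valid in every Baire space, while $\beta_1$ fails in $\mathbb Q$. ii) A metrizable space validates $\eta$ if and only if it is hereditarily Baire.*

*Proof.* i) The conjunction has value $1$ at the common points of continuity of the $\Diamond p_i$, which are dense in a Baire space. On $\mathbb Q=\{q_0,q_1,\dots\}$, give $p_1$ the value $2^{-k}$ at $q_k$. Then $\Diamond p_1=p_1>0$ and $\Box\Diamond p_1=0$, so $\beta_1$ has value $0$.

ii) Let the space be hereditarily Baire, and let the antecedent hold at $x$. For every small open $O\ni x$, the set $\alpha\cap O$ is non-empty and closed in $O$, hence Baire. It is covered by the closed sets $\{\Diamond p\ge1/k\}$, so one of them has a relative interior point. At that point $\Box(\alpha\to\Diamond p)>0$.

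Conversely, let $Q=\{q_0,q_1,\dots\}$ be closed and crowded. Give $p$ the value $2^{-k}$ at $q_k$ and $0$ outside $Q$. Then $\Diamond p=p$ and $\alpha=Q$, while $\Box(\alpha\to p)$ vanishes on $Q$. So $\eta$ fails on $Q$. ∎

**Theorem 5.1.** *For crowded metrizable $X$ we have $\mathrm{Log}(\mathbb Q)\subseteq\mathrm{Log}(X)\subseteq\mathrm{Log}(\mathbb R)$. The first inclusion is an equality if and only if $X$ is not Baire. The second is an equality if and only if $X$ is hereditarily Baire.*

*Proof.* By Theorem 4.1, the two outer logics consist of the theorems, in the given language, of $\mathcal G\mathit{Top}$ and $\mathcal G\mathit{Baire}$. Theorems 2.1 and 4.1 then give the inclusions and the sufficiency of both conditions. Proposition 5.1 gives their necessity. ∎

**Example.** There are infinitely many logics between the two extremes. For $k\ge1$, let $X_k\subseteq\mathbb R^3$ consist of $k$ open half-planes bounded by a common line, together with the rational points of that line.

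Suppose $\eta$ fails at $x\in X_k$. The half-planes are completely metrizable, so the proof of Proposition 5.1(ii) shows that $\alpha$ misses them near $x$. Thus $x$ is on the line. A small ball around $x$ meets the half-planes in $k$ connected sets, whose union is dense in the ball. So the complement of $\alpha$ cannot be covered near $x$ by $k+1$ disjoint open sets that all accumulate at $x$.

This statement is expressed by a crisp formula, using $\Box\neg q_0,\dots,\Box\neg q_k$ for the open sets. It fails in $X_m$ for $m>k$, with $\alpha$ the set of rational points of the line. Hence the logics $\mathrm{Log}(X_k)$ are pairwise distinct.

**Theorem 5.2.** *$\mathrm{Log}(\mathbb Q)$ and $\mathrm{Log}(\mathbb R)$ are EXPTIME-complete.*

*Proof. Upper bound.* Let $\Sigma$ be the least fragment containing $\varphi$, and let $n=|\Sigma|$. By Theorem 2.1 and Lemmas 3.2, 4.1 and 4.2, $\varphi$ fails in $\mathbb R$ (respectively $\mathbb Q$) if and only if $\varphi<_\sigma\top$ for some winning (respectively live) type $\sigma$. There are $2^{O(n\log n)}$ types and answers. So the live types can be found by elimination in exponential time.

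For the winning types we use a latest appearance record [11, 12]. Keep the gaps of the current type in a list. After each answer, list first the fixed gaps, in their old order, and then the other gaps of the new type. Let $k$ be the length of the longest initial segment of the old list that consists of fixed gaps. Give the round priority $2k$ if this segment is $G(\rho)$ for some type $\rho$, and $2k+1$ otherwise.

In an infinite play, the persistent gaps eventually form an initial segment of the list. Infinitely often the next entry is missing or not fixed. So Builder wins exactly when the least priority occurring infinitely often is even. This is a parity game of size $2^{O(n\log n)}$ with $O(n)$ priorities, and it can be solved in exponential time [11].

*Lower bound.* It is EXPTIME-hard to decide whether a classical formula $\kappa$, built with $\neg,\wedge,\Diamond$, holds at all worlds of some Kripke model [7]. Assign a new variable to each variable and each $\Diamond$-subformula of $\kappa$. For a subformula $\theta$, let $\theta^*$ be the crisp formula obtained by treating these as atoms and replacing each by the negation of its new variable.

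Let $c_0,c_1$ be further variables, and let $r_0,r_1$ be negations of further variables. Put $d_{k\theta}=\Diamond(c_k\wedge r_{1-k}\wedge\theta^*)$. Let $\Theta$ be the conjunction, over $k=0,1$ and all subformulas $\Diamond\theta$ of $\kappa$, of

$$r_k\to(\kappa^*\wedge\neg\neg c_k),\qquad \big(r_k\wedge(\Diamond\theta)^*\big)\to(c_k\to d_{k\theta}),$$
$$\big(r_k\wedge\neg(\Diamond\theta)^*\big)\to\big((c_k\to d_{k\theta})\to d_{k\theta}\big).$$

We claim that $(r_0\wedge\Box\Theta)\to\Diamond(c_0\vee c_1)$ fails in a crowded metric space $X$ if and only if $\kappa$ has such a Kripke model.

Suppose it fails at $x$. Then $r_0$ holds at $x$, and there are $t$ and an open $O\ni x$ on which $\Theta>t>\Diamond(c_0\vee c_1)$. At any $y\in O$ satisfying $r_k$, it follows that $\kappa^*$ holds, that $c_k>0$, and that $(\Diamond\theta)^*$ holds if and only if $c_k\le d_{k\theta}$.

Take as worlds the points of $O$ satisfying $r_0\vee r_1$. Let $y$ see $z$ if, for every subformula $\Diamond\theta$, the truth of $\theta^*$ at $z$ implies that of $(\Diamond\theta)^*$ at $y$. Suppose $r_k$ and $(\Diamond\theta)^*$ hold at $y$. Choose a positive $t'<c_k(y)$ above all values $d_{k\theta'}(y)$ for which $(\Diamond\theta')^*$ is false at $y$. There are points $z$ arbitrarily near $y$ with $c_k\wedge r_{1-k}\wedge\theta^*>t'$, and $y$ sees those that are near enough. By induction, $\theta$ holds at a world exactly when $\theta^*$ does. So $\kappa$ holds everywhere.

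Conversely, unravel a model of $\kappa$ into a tree of sequences over a finite alphabet, and apply Lemma 3.1 to $X$ with this alphabet. For a node $\nu$, interpret the starred atoms on $K_\nu$ as at $\nu$, and make $r_k$ true there if and only if $|\nu|\equiv k\pmod 2$. Put $c_k=2^{-m-2}$ on $K_\nu$, where $m\in\{|\nu|-1,|\nu|\}$ and $m\equiv k\pmod 2$. At all other points let $r_k=c_k=0$.

When $|\nu|\equiv k\pmod 2$, we have $c_k\le d_{k\theta}$ on $K_\nu$ exactly when a child of $\nu$ satisfies $\theta$. Hence $\Theta=1$ everywhere. Since $c_0\vee c_1\le1/2$, the formula fails on $K_\emptyset$. ∎

## 6. Algebras of functions

The logic of $X$ corresponds to the equational theory of the algebra $[0,1]^X$, with the Gödel operations and the two envelopes. Call it *finitely axiomatizable* if it is obtained by adding finitely many schemes to $\mathcal G\mathit{Top}$. We now show that an infinite list of schemes, as in Definition 2.2, cannot be avoided.

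**Theorem 6.1.** *For crowded metrizable $X$, the logic $\mathrm{Log}(X)$ is finitely axiomatizable if and only if $X$ is not Baire.*

*Proof.* One direction is Theorem 4.1(i). For the other, fix $n\ge1$ and put $t_j=j/(n+1)$. Partition $\mathbb Q$ into dense sets $Y_1,\dots,Y_n$. Choose $\varepsilon:\mathbb Q\to(0,t_1)$ tending to $0$ along an enumeration of $\mathbb Q$.

Let $A_n$ consist of the functions $f$ that, on each $Y_i$, equal either one of the constants $t_0,\dots,t_{n+1}$ or the function $t_i+\varepsilon$. Write $f_i$ for that constant, or for $t_i$ in the last case. Then

$$\Box f=\min_if_i,\qquad\Diamond f=f\vee\max_if_i.$$

So $A_n$ is a subalgebra of $[0,1]^{\mathbb Q}$. Moreover, $\Diamond f$ differs from the constant $\max_if_i$ on at most one of the sets $Y_j$.

Let $p_i$ be $t_i+\varepsilon$ on $Y_i$ and $t_i$ elsewhere. The conjunction in $\beta_n$ then equals $t_i$ on $Y_i$. So $\beta_n$ has value $t_n<1$, and fails in $A_n$.

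On the other hand, let $\theta\in\mathrm{Log}(\mathbb R)$ have fewer than $n$ subformulas beginning with $\Diamond$, and take any valuation in $A_n$. There is a $j$ such that each of these subformulas takes its constant value on $Y_j$. Pick $y\in Y_j$, and extend the valuation to $\mathbb R$ by copying the values at $y$ onto every irrational.

By induction, each subformula of $\theta$ keeps its values on $\mathbb Q$ and takes its value at $y$ on the irrationals. For the modal steps, let $f$ be the value of the argument. In the case of $\Box$ we have $f(y)\ge\min_if_i$. In the case of $\Diamond$ we have $f(y)\le\Diamond f(y)=\max_if_i$. So the new points do not disturb the envelopes. It follows that $\theta$ is valid in $A_n$.

Now let $X$ be Baire. By Theorem 5.1, any finite subset of $\mathrm{Log}(X)$ is valid in $A_n$ for large $n$, and so is everything derivable from it. But $\beta_n\in\mathrm{Log}(X)$ fails in $A_n$. ∎

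Finally, we identify why the McKinsey–Tarski theorem splits. Replace the Gödel connectives by any family of finitary operations on $[0,1]$, keep the two envelopes, and consider the inequalities $\varphi\le\psi$ valid in $[0,1]^X$.

**Theorem 6.2.** *All crowded metrizable spaces validate the same inequalities if and only if all the connectives are continuous.*

*Proof.* Suppose the connectives are continuous, and $\varphi\le\psi$ fails at a point of a model on some metric space. Let $\Sigma$ be the set of subformulas of $\Box\varphi$ and $\psi$. Let $S\subseteq[0,1]^\Sigma$ be the closure of the set of value tuples of the model. By continuity, the members of $S$ respect the connectives. They also satisfy the inequalities between $\mu$ and $\mu^\circ$ required of states.

Write $s\preceq s'$ if no $\Box$-value decreases and no $\Diamond$-value increases from $s$ to $s'$. For every $s\in S$ and modal $\mu\in\Sigma$, there is $s'\in S$ with $s\preceq s'$ and $s'(\mu^\circ)=s(\mu)$. For tuples of the model, take a cluster point of the tuples of witnesses. The general case follows by compactness.

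Starting from the refuting tuple, choose in this way $s_{\nu\mu}$ from $s_\nu$. Apply Lemma 3.1 to any crowded metric space. Label $K_\nu$ with $s_\nu$, and label a point of infinite address with a cluster point of the $s_\nu$ along that address. All labels in $U_\nu$ are $\succeq s_\nu$, and the modal values converge along each infinite address. This gives semicontinuity, and conditions (b) and (c) give the witnesses. By Lemma 1.1 we have a model refuting $\varphi\le\psi$.

Conversely, let the connective $c$ be discontinuous at $\bar a$. Choose $\bar a^k\to\bar a$ with $c(\bar a^k)\to b\ne c(\bar a)$. Passing to a subsequence, assume that for each $i$, either $a_i^k\ge a_i$ for all $k$ or $a_i^k\le a_i$ for all $k$. In the first case put $u_i=\Diamond p_i$ and $u_i'=\Box\Diamond p_i$. In the second put $u_i=\Box p_i$ and $u_i'=\Diamond\Box p_i$.

In a Baire space, $\bar u=\bar u'$ on a dense set. Hence $\mathbb R$ validates both

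$$\Box c(\bar u)\le\Diamond c(\bar u')\qquad\text{and}\qquad\Box c(\bar u')\le\Diamond c(\bar u).$$

On $\mathbb Q=\{q_0,q_1,\dots\}$, give $p_i$ the value $a_i^k$ at $q_k$. Then $u_i=p_i$, and $u_i'$ is the constant $a_i$. As $k\to\infty$, both envelopes of $c(\bar u)$ at $q_k$ tend to $b$. So one of the two inequalities fails in $\mathbb Q$. ∎

The residuum of a continuous t-norm is continuous exactly when the t-norm is isomorphic to that of Łukasiewicz. Thus, among the logics of continuous t-norms, only Łukasiewicz logic has the same modal theory on all crowded metrizable spaces.
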